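\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\setlist[itemize,1]{label=--}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\ind}{\mathrm{ind}}

\title{Mediated Reputation:\\ A Converse to the Fudenberg--Levine Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what reputation guarantees a patient player when her strategy need not be identified and the players can communicate privately with a mediator. With rare commitment types, the only restriction that reputation adds to static incentive constraints is a lower bound on her payoff. It is the bound of Fudenberg and Levine (1992), with the short-run players' conjectures confined to mixtures of actions that are not undetectably dominated. If the mediator observes actions, this characterization holds in generic finite games and shows that the Fudenberg--Levine bound is tight. Under separability and detectability conditions, it also holds if the mediator sees only the public record. Such a mediator can undo the marginal reputations of Luo and Wolitzky (2025): the minmax payoff survives in their deterrence game, and the babbling payoff survives in persuasion. The proof turns a few rational types into \emph{decoys}, who reproduce the public record of the most profitable attempt to build a reputation.
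\end{abstract}

\noindent\textbf{Keywords.} Reputation, repeated games, communication equilibrium, partial identification, deterrence, Bayesian persuasion.

\medskip
\noindent\textbf{JEL Codes.} C73, D83

\section{Introduction}

This paper asks how much a patient player gains from the possibility that she is committed. The classical answer is a lower bound. Fudenberg and Levine (1992) show that, by imitating a commitment type, she teaches her short-run opponents the distribution of signals that the type generates. They then play a \emph{$0$-confirmed best response}, that is, a best response to some strategy that generates the same signals. If signals identify her strategy, this yields her Stackelberg payoff. Otherwise the bound can be very low. A defender who fights exactly when she detects an attack looks, to attackers who do not see what she detected, like one who fights at random.

Luo and Wolitzky (2025) show that the bound can be far from tight. In a Nash equilibrium, a rational player never uses a strategy if another generates the same signals and pays more. When this excludes every strategy that could be mistaken for the Stackelberg strategy, she secures the Stackelberg payoff after all. Two questions remain. What is the exact value of reputation without identification? And which improvements on the Fudenberg--Levine bound share that bound's robustness to what the players privately know and say?

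We answer both questions for communication equilibria, in which the players may exchange private messages with a mediator. The answer is a static threshold $v$. It is computed like the Fudenberg--Levine bound, except that short-run players must attribute what they see to a \emph{mixture} of pure actions, none of which is undetectably dominated. Call an outcome obedient if the short-run players best respond in it. Our main theorem shows that essentially every obedient outcome that uses such actions and pays more than $v$ is approximated in equilibrium, once the long-run player is patient and commitment types are rare. The required patience and rarity do not depend on what the commitment types are. A matching lower bound shows that a rich set of commitment types eliminates every other outcome.

There are two main implications. First, if the mediator observes actions, then $v$ is the Fudenberg--Levine bound. In generic finite games with arbitrary public monitoring, their bound is thus all that reputation implies when the analyst does not know the players' private communication. Nonstationary commitment types, however elaborate, add nothing to it.

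Second, a mediator who observes nothing beyond the public record can undo marginal reputations. A coin toss between ``always fight'' and ``always accommodate'' is undetectably dominated if the long-run player tosses the coin herself. It is not if the mediator tosses it and later rewards her for following it. In Luo and Wolitzky's deterrence game, $v$ is the minmax payoff. In their persuasion games, it is at most the babbling payoff. Part of their argument does survive: in supermodular games, $v$ is obtained by replacing their monotone strategies with stochastically monotone ones, and it can strictly exceed the Fudenberg--Levine bound.

The difficulty in the proof is that the long-run player has many ways to exploit her opponents' uncertainty. She can imitate one type after another, or build a reputation and then spend it. The mediator therefore invites her to confess, in private, that she is rational. A few of those who confess become \emph{decoys}. They are rare, but far more common than commitment types. They reproduce the signals of the best strategy available to a player who stays silent, and they do so in the way least favorable to her. A fixed point makes that strategy and the decoys' behavior consistent. Rewarding decoys reveals information, but so slowly that discounting sets in before the silent player is distinguished from them.

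\paragraph{Related Literature.}
The closest papers are Fudenberg and Levine (1989, 1992) and Luo and Wolitzky (2025). Our lower bound combines the entropy argument of Gossner (2011) with Luo and Wolitzky's observation about undetectable dominance. The main contribution is the converse. Li and Pei (2021) give tight bounds on equilibrium behavior when actions are observed, and Deb and Ishii (2025) show that dynamic commitment types can overcome uncertainty about the monitoring structure. Neither paper has a mediator. Lin and Liu (2024) and Jain (2026) study communication disciplined by message frequencies, without commitment types.

Communication equilibrium is due to Forges (1986) and Myerson (1986). Bergemann and Morris (2016) and Sugaya and Wolitzky (2017) use mediators to obtain predictions that do not depend on the information structure. Several of our tools are borrowed. Secret tests, and the duality between undetectable deviations and enforceability, come from Rahman (2012, 2014). Balancing transfers through secret recommendations comes from Rahman and Obara (2010), and review blocks from Radner (1985). Short-run opponents limit the payoffs of public equilibria (Fudenberg, Kreps, and Maskin, 1990; Fudenberg and Levine, 1994), and Vong (2025) shows how a mediator can relax this limit by secretly letting the long-run player shirk. Our block phases use a similar device. Finally, our fixed point is related to calibrated forecasting (Foster and Vohra, 1998; Foster and Hart, 2021), which Haghtalab, Podimata, and Yang (2023) use to hold a leader to her Stackelberg payoff when her actions are observed. Here the forecasts must be Bayesian posteriors, generated by a rational type who is willing to behave as forecast.

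\paragraph{Organization.}
Section~\ref{s:examples} gives two examples and Section~\ref{s:model} the model. Section~\ref{s:decoy} proves the main theorem. Section~\ref{s:char} derives the characterization, Section~\ref{s:apps} applies it, and Section~\ref{s:discussion} discusses its scope.

\section{Motivating Examples}\label{s:examples}

Both examples are instances of games in Luo and Wolitzky (2025). In both, the mediator sees only the public record. The propositions are proved in Section~\ref{s:apps}.

\subsection{Deterrence}

Each short-run player cooperates ($C$) or defects ($D$). The long-run player sees a private signal, $c$ or $d$, that is correct with probability $0.9$. She then publicly accommodates ($A$) or fights ($F$). Payoffs are as follows.
\[
\begin{array}{c|cc}
\text{short-run} & C & D\\ \hline
A & 1 & 2\\
F & -1 & 0
\end{array}
\qquad\qquad
\begin{array}{c|cc}
\text{long-run} & c & d\\ \hline
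A & 1 & 0.2\\
F & 0.2 & 0
\end{array}
\]
With probability $\mu>0$ she is committed to fighting if and only if she sees $d$. Her minmax payoff is $0.28$, and her best commitment payoff, allowing mixing, is $0.9075$. Luo and Wolitzky show that her payoff in every Nash equilibrium is at least $0.9$ in the limit as her discount factor $\delta$ tends to $1$, however small $\mu$ is.

\begin{proposition}\label{p:deterrence}
For every $w\in[0.28,0.9075]$ and $\eps>0$, if $\mu$ is small enough and $\delta$ is close enough to $1$, some communication equilibrium gives the long-run player a payoff within $\eps$ of $w$.
\end{proposition}

Informally, decoys can be told to fight in a random $90\%$ of periods, whatever their signal. While short-run players defect, decoys and the commitment type generate the same record. Since decoys are more common, defecting remains optimal.

\subsection{Trust}

The state is good or bad with equal probability, independently over time. A seller privately sees it and chooses high or low effort, which is observed afterwards. High effort costs her $1$ in the good state and $2$ in the bad state. A buyer simultaneously decides whether to trust her. Trust is worth $2$ to the seller. It gives the buyer $2$ if the state is good and effort is high, and $-1$ otherwise. Not trusting gives him $0$.

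For each rational number $\phi\in[0,1]$, let there be a commitment type who exerts high effort with probability $\min\{2\phi,1\}$ in the good state and $\max\{2\phi-1,0\}$ in the bad state. The Fudenberg--Levine bound is $5/6$. Luo and Wolitzky's results give a unique limit Nash payoff of $5/3$.

\begin{proposition}\label{p:trust}
As $\delta\to1$ and then the probability of commitment tends to $0$, the set of the seller's communication equilibrium payoffs converges to $[7/6,\,5/3]$.
\end{proposition}

The mediator can make buyers believe that effort is unrelated to the state. It cannot make them believe that effort is higher in the bad state. This is why the exact guarantee lies strictly between the two earlier values.

\section{Model}\label{s:model}

\subsection{The Stage Game}

Player 1 (she) has a finite action set $S$, and player 2 (he) has a finite action set $A$. Their payoffs are $u(s,a)$ and $u_2(s,a)$. An element of $S$ may be a plan that maps a private signal to a move, as in the examples. Play generates a signal $z$ in a finite set $Z$, with distribution $q(\cdot|s,a)$, which the mediator sees. The public signal $y\in Y$ is a function of $z$, and $p(\cdot|s,a)$ denotes its distribution. The mediator is \emph{uninformed} if $z=y$ and \emph{informed} if $z=(s,y)$. All functions extend linearly to mixed actions, and $B(\sigma)\subset A$ is the set of best responses to $\sigma\in\Delta(S)$.

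Write $\sigma\sim\sigma'$ if $q(\cdot|\sigma,a)=q(\cdot|\sigma',a)$ for all $a\in A$. An action $s$ is \emph{undetectably dominated} if some $\sigma\sim s$ has $u(\sigma,a)>u(s,a)$ for all $a$. Let $S^*$ be the set of pure actions that are not undetectably dominated, and let $\Sigma^*=\Delta(S^*)$. Note that
\begin{equation}\label{e:replace}
\text{each $\sigma\in\Delta(S)$ has some $\sigma^*\in\Sigma^*$ with $\sigma^*\sim\sigma$ and $u(\sigma^*,\cdot)\ge u(\sigma,\cdot)$.}
\end{equation}
Indeed, among the mixed actions with the last two properties, one that maximizes $\sum_a u(\cdot,a)$ puts no weight outside $S^*$. Let $A^\circ$ be the set of actions that are the unique best response to some element of $\Sigma^*$. We maintain the following assumption.

\begin{assumption}\label{a:main}\hfill
\begin{enumerate}
\item \emph{(Separability.)} If $s\in S^*$ and $\sigma\sim s$, then $u(\sigma,a)\le u(s,a)$ for all $a\in A$.
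\item \emph{(Detectability.)} $A^\circ\neq\emptyset$, and if $q(\cdot|\sigma,a)=q(\cdot|\sigma',a)$ for all $a\in A^\circ$, then $\sigma\sim\sigma'$.
\end{enumerate}
\end{assumption}

With an informed mediator, $S^*=S$ and the assumption says only that $A^\circ\ne\emptyset$. With an uninformed mediator, part (1) plays the role of Luo and Wolitzky's cyclical separability; see Section~\ref{s:apps}.

\begin{definition}
An action $a$ is a \emph{credibly confirmed best response} to $\sigma$ if there is $\sigma'\in\Sigma^*$ such that $a\in B(\sigma')$ and $p(\cdot|\sigma',a)=p(\cdot|\sigma,a)$. Let $C(\sigma)$ be the set of such actions, and define
\[
V(\sigma)=\min_{a\in C(\sigma)}u(\sigma,a),\qquad v=\sup_{\sigma\in\Sigma^*}V(\sigma).
\]
\end{definition}

The set $C(\sigma)$ is nonempty by \eqref{e:replace}. Replacing $\Sigma^*$ with $\Delta(S)$ in both places gives the Fudenberg--Levine bound, which we denote by $v^{\FL}$. By \eqref{e:replace}, $v\ge v^{\FL}$.

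An \emph{outcome} is a distribution $\pi\in\Delta(S\times A)$. Let $\pi_A$ be its marginal on $A$, and let $P_\pi(a,y)=\sum_s\pi(s,a)p(y|s,a)$. The outcome is \emph{obedient} if
\[
\sum_s\pi(s,a)\,[u_2(s,a)-u_2(s,b)]\ge0\qquad\text{for all }a,b\in A.
\]
Let $\Pi$ and $\Pi^\circ$ be the sets of obedient outcomes supported on $S^*\times A$ and on $S^*\times A^\circ$, respectively. Let $u_{\min}$ and $u_{\max}$ be the minimum and maximum of $u$ on $\Pi$. Distances between outcomes are in the sup norm.

Some notation is needed to handle ties. For $g\in\R^A$, let $C_g$, $V_g$, and $v(g)$ be the objects above when player 2's payoff is $u_2(s,a)+g(a)$. Define
\[
\bar v=\lim_{\eps\downarrow0}\ \sup_{\|g\|\le\eps}v(g)\ \ge\ v .
\]
The game is \emph{regular} if $\bar v=v$ and $\Pi^\circ=\Pi$.

\begin{proposition}\label{p:generic}
Fix any finite stage game. For all $g$ outside a closed null subset of $\R^A$, the game in which player 2's payoff is $u_2(s,a)+g(a)$ is regular.
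\end{proposition}

\subsection{The Repeated Game}

Player 1 has discount factor $\delta$ and faces a new player 2 in each period $t=0,1,\dots$. Everyone sees the \emph{record} of past pairs $(a,y)$. Player 1 is rational with probability $1-\mu$. Otherwise she is a commitment type, drawn from a distribution $\nu$ with countable support. A commitment type is any function from records to $\Delta(S)$. It is \emph{stationary} if it is constant.

At the start of each period, player 1 may send a private message to the mediator or stay silent. The mediator then makes a public announcement and sends private messages to the two current players. Actions are taken, and the mediator sees $(a,z)$. Message sets are countable. The mediator does not observe player 1's type. Commitment types stay silent and ignore all messages.\footnote{When $s$ is a plan, we suppress the private signal to which it is applied. Letting player 1 remember this signal changes nothing for an informed or an uninformed mediator. The signal is irrelevant to her future incentives in our construction, and in the proof of Theorem~\ref{t:lower} she can replace it with a simulated one.}

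A \emph{communication equilibrium} is a strategy for the mediator together with a Nash equilibrium of the game it induces. Its outcome is
\[
\pi(s,a)=(1-\delta)\sum_{t\ge0}\delta^t\Pr(s_t=s,\ a_t=a\mid\text{player 1 is rational}),
\]
so the rational type's payoff is $u(\pi)$. Every Nash equilibrium of the unmediated game is a communication equilibrium, so communication equilibria exist.

\section{The Decoy Theorem}\label{s:decoy}

Our main result says that no commitment types can eliminate an outcome in $\Pi^\circ$ that pays more than $\bar v$.

\begin{theorem}\label{t:decoy}
Suppose that $u$ is not constant on $\Pi^\circ$, and let $\pi^*\in\Pi^\circ$ satisfy $u(\pi^*)>\bar v$. For every $\eps>0$, there exist $\bar\mu>0$ and $\bar\delta<1$ such that, for every $\mu\le\bar\mu$, every $\delta\ge\bar\delta$, and every $\nu$, some communication equilibrium has an outcome within $\eps$ of $\pi^*$.
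\end{theorem}

The theorem does not require regularity. It also holds if player 2's actions are unobserved, since the mediator can announce each recommendation afterwards and use it in place of $a$.

The equilibrium has two kinds of phases. In a \emph{block phase}, player 1 is known to be rational. In a \emph{cover phase}, she is either a decoy or, with small probability, an \emph{outsider}, to whom the mediator offers no incentives. Cover phases serve two purposes. One of them contains the commitment types and makes silence unattractive. Two others supply the rewards and punishments that sustain the block phases, which in turn supply the decoys' incentives.

\begin{proof}
Normalize $u$ to lie in $[0,1]$, and assume $\eps<1$. Call an outcome \emph{interior} if its support is exactly $S^*\times A^\circ$ and each $a\in A^\circ$ is the unique best response to the conditional distribution of $s$ given $a$. Interior outcomes exist, since the beliefs that define $A^\circ$ can be perturbed to have full support on $S^*$. Fix one, $\pi^\circ$.

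Mixing an element of $\Pi^\circ$ with an interior outcome gives an interior outcome. As $u$ is not constant on $\Pi^\circ$, there are therefore interior outcomes $\pi_L,\pi_H$ within $\eps/3$ of $\pi^*$, and numbers $w_L,w_H$ and $\gamma>0$, such that
\begin{equation}\label{e:order}
\bar v<u(\pi_L),\qquad u(\pi_L)+4\gamma\le w_L<w_H\le u(\pi_H)-4\gamma .
\end{equation}
Let $w^\circ=(w_L+w_H)/2$ and $\Delta=(w_H-w_L)/2$. There will be two block phases, $L$ and $H$, which promise player 1 the payoffs $w_L$ and $w_H$. We take these promises as given in Steps 2 and 3 and fulfill them in Step 4.

\medskip
\emph{Step 1: Enforcing Recommendations.}
Say that transfers $x:S^*\times A\times Z\to\R$ \emph{enforce} $\pi\in\Delta(S^*\times A)$ if, for each $s\in S^*$, the choice $s'=s$ maximizes
\[
\sum_a\pi(s,a)\Big[u(s',a)+\sum_z q(z|s',a)\,x(s,a,z)\Big]
\]
over $s'\in S$. The following lemma is proved in the Appendix.

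\begin{lemma}\label{l:transfers}\hfill
\begin{enumerate}
\item There is $K>0$ such that every $\pi\in\Delta(S^*\times A)$ that is positive on $S^*\times A^\circ$ is enforced by transfers $x$ that depend continuously on $\pi$, vanish for $a\notin A^\circ$, and satisfy $\pi(s,a)|x(s,a,z)|\le K$.
\item Every interior $\pi$ is enforced by transfers $x$ with $\E_\pi[x\mid a,y]=0$ whenever $P_\pi(a,y)>0$.
\end{enumerate}
\end{lemma}

\emph{Step 2: Paying the Decoys.}
In each period of a cover phase, a decoy follows a \emph{script} $\pi\in\Delta(S^*\times A)$. The mediator draws $(s,a)$ from $(1-\eta)\pi+\eta\pi^\circ$ and privately recommends each action to its player. The small weight $\eta$ on $\pi^\circ$ acts as a secret test. After seeing $z$, the mediator either keeps player 1 as a decoy or publicly starts a block phase. We call the latter an \emph{exit}. The next lemma, also proved in the Appendix, says that exits can provide incentives while distorting the record very little. Here $\log^+=\max\{\log,0\}$.

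\begin{lemma}\label{l:decoy}
There are constants $\lambda,M>0$ such that, for all $\delta$ close to $1$ and $\eta=\lambda(1-\delta)\le1/2$, each script $\pi$ has an exit rule with the following properties.
\begin{enumerate}
\item If remaining a decoy is worth $w^\circ$, then obeying is optimal and gives payoff $w^\circ$.
\item The probability $d_\pi(a,y)$ that an obedient decoy generates $(a,y)$ and does not exit is continuous in $\pi$, is positive wherever $P_\pi$ is, and satisfies
\[
\sum_{a,y}P_\pi(a,y)\log^+\frac{P_\pi(a,y)}{d_\pi(a,y)}\le M(1-\delta).
\]
\end{enumerate}
\end{lemma}

\emph{Step 3: Covering an Outsider.}
A cover phase lasts at most $N=\lceil\log(1/\gamma)/(1-\delta)\rceil$ periods, so $\delta^N\le\gamma$. It begins with odds $\ell$ that player 1 is an outsider rather than a decoy. The mediator and player 1 know her role, and player 2 does not. The phase specifies a script $\pi_h$ for each record $h$ of fewer than $N$ periods within the phase. Write $\beta_h$ for the marginal of $\pi_h$ on $A$. A decoy is treated as in Step 2. An outsider receives no recommendation and never exits, and her opponent is recommended an action drawn from $\beta_h$.

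After $N$ periods, the mediator announces her role. A decoy moves to block phase $L$ or $H$ with equal probability, so a decoy's payoff is always $w^\circ$. The outsider's continuation depends on which of three cover phases is being played.
\begin{itemize}
\item In the \emph{opening} phase, the outsider is a commitment type drawn from $\nu$. After the announcement, each player 2 is recommended a best response to the posterior over commitment types.
\item In cover phases $L$ and $H$, the outsider is rational. After the announcement, a fixed Nash equilibrium of the stage game is played forever.
\end{itemize}

\begin{lemma}\label{l:cover}
There is $\ell>0$ such that, for all $\delta$ close to $1$ and all $\nu$, the scripts can be chosen so that player 2 is willing to obey in all three cover phases, and:
\begin{enumerate}
\item A rational player 1 who takes the outsider's place in the opening phase obtains at most $w_L-\gamma$.
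\item In cover phases $L$ and $H$, the outsider plays optimally. Her payoffs satisfy $r_L\le w_L-\gamma$ and $r_H\ge w_H+\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:cover}]
Choose $a^+\in A^\circ$ so that $\sigma^+=\pi_H(\cdot|a^+)$ satisfies $u(\sigma^+,a^+)\ge u(\pi_H)$. Since $B(\sigma^+)=\{a^+\}$, there is $\bar\kappa\in(0,1)$ such that, for all $\kappa<\bar\kappa$ and $c\in\Delta(S)$,
\begin{equation}\label{e:kappa}
a^+\in B\big((1-\kappa)\sigma^++\kappa c\big)\qquad\text{and}\qquad v\Big(\tfrac{\kappa}{1-\kappa}\,u_2(c,\cdot)\Big)\le\bar v+\gamma .
\end{equation}

\emph{Admissible scripts.} For $\tau\in\Sigma^*$, $c\in\Delta(S)$, and $\kappa\in[0,1]$, let $\Gamma(\tau,c,\kappa)$ be the set of scripts $\pi$ such that
\begin{equation}\label{e:obey}
(1-\kappa)\,\pi+\kappa\,(c\otimes\pi_A)\ \text{ is obedient}
\end{equation}
and such that, if $\kappa<\bar\kappa$, the following also holds:
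\begin{align}
&P_\pi=P_{\tau\otimes\pi_A}\ \text{ and }\ u(\tau,\pi_A)\le\bar v+\gamma &&\text{(opening phase and phase $L$)},\label{e:low}\\
&\pi=\sigma^+\otimes a^+ &&\text{(phase $H$)}.\label{e:high}
\end{align}
These conditions are linear in $\pi$, so $\Gamma$ has convex values. Its graph is closed, because the extra conditions are imposed on a relatively open set of values of $\kappa$.

Its values are also nonempty. If $\kappa\ge\bar\kappa$, take $\pi=\tau\otimes a$ with $a\in B((1-\kappa)\tau+\kappa c)$. If $\kappa<\bar\kappa$, then \eqref{e:kappa} covers phase $H$. For the other two phases, let $g=\kappa u_2(c,\cdot)/(1-\kappa)$. Take $a\in C_g(\tau)$ that attains $V_g(\tau)\le\bar v+\gamma$, and let $\sigma'\in\Sigma^*$ confirm it. Then $\pi=\sigma'\otimes a$ satisfies \eqref{e:obey} and \eqref{e:low}.

\emph{The fixed point.} Consider arrays $(\pi_h,\tau_h,\kappa_h)_h$, indexed by the finitely many records $h$ of length less than $N$. Here $\tau_h\in\Sigma^*$ is the play of a rational outsider. Let $c_h$ be the play of the outsider who is actually present. In phases $L$ and $H$, set $c_h=\tau_h$. In the opening phase, let $c_h$ be the posterior mean of the commitment types' mixed actions given $h$, defined arbitrarily where no such type can generate $h$. This posterior does not depend on the scripts, because an outsider's type does not affect the recommendations to player 2.

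The weights of decoys and outsiders at each record are given by $D_\emptyset=1$, $O_\emptyset=\ell$, and
\[
D_{h,a,y}=D_h\,d_{\pi_h}(a,y),\qquad O_{h,a,y}=O_h\,\beta_h(a)\,p(y|c_h,a).
\]
They are continuous in the array. We look for an array such that, at every $h$:
\begin{enumerate}[label=(\alph*)]
\item $\pi_h\in\Gamma(\tau_h,c_h,\kappa_h)$;
\item $\tau_h$ is an optimal choice at $h$ in the dynamic program of maximizing the discounted payoff over the $N$ periods against $(\beta_{h'})_{h'}$;
\item $\kappa_h\in[0,1]$ satisfies $\kappa_h\,[(1-\eta)D_h+O_h]=O_h$.
\end{enumerate}
In (b), the value function is continuous in the array, and by \eqref{e:replace} the restriction to $\Sigma^*$ is without loss. So each condition defines a correspondence with nonempty convex values and a closed graph. Kakutani's theorem gives an array that satisfies all three.

At record $h$, the joint distribution of player 1's action and player 2's recommendation is proportional to
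\[
\eta D_h\,\pi^\circ+[(1-\eta)D_h+O_h]\,\big[(1-\kappa_h)\pi_h+\kappa_h(c_h\otimes\beta_h)\big].
\]
This is obedient by \eqref{e:obey}. In phases $L$ and $H$, the outsider's payoff after period $N$ is constant, so $(\tau_h)$ is optimal for her.

\emph{The outsider stays hidden.} Let $Q$ be the law of the record when the outsider plays $(\tau_h)$ in the opening phase or phase $L$, and when she always plays $\sigma^+$ in phase $H$. Write $Q_h$ for the probability of $h$. Let $R$ be the first $t<N$ with $\kappa_{h_t}\ge\bar\kappa$, and let $R=N$ if there is none. By \eqref{e:low} and \eqref{e:high}, the transition law of $Q$ at $h_t$ is $P_{\pi_{h_t}}$ whenever $t<R$. By Lemma~\ref{l:decoy}, $D_{h_R}>0$ almost surely, and
\[
\E^Q\Big[\log^+\frac{Q_{h_R}}{D_{h_R}}\Big]\le MN(1-\delta)\le M\big(1+\log(1/\gamma)\big).
\]
The ratio $O_{h_t}/Q_{h_t}$ is a nonnegative $Q$-supermartingale that starts at $\ell$. It therefore stays below $\sqrt\ell$ with probability at least $1-\sqrt\ell$. If $R<N$, then (c) gives $O_{h_R}\ge\bar\kappa D_{h_R}/2$. When both events occur, $Q_{h_R}/D_{h_R}\ge\bar\kappa/(2\sqrt\ell)$. For $\ell<\bar\kappa^2/4$, Markov's inequality gives
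\[
Q(R<N)\le\sqrt\ell+\frac{M\big(1+\log(1/\gamma)\big)}{\log\big(\bar\kappa/(2\sqrt\ell)\big)} .
\]
Fix $\ell$ small enough that the right side is at most $\gamma$. This choice does not depend on $\delta$ or $\nu$.

\emph{Payoffs.} In the opening phase and phase $L$, no strategy does better than $(\tau_h)$ over the first $N$ periods. That strategy earns at most $\bar v+\gamma$ in each period before $R$. So a rational outsider's total payoff is at most
\[
(\bar v+\gamma)+Q(R<N)+\delta^N\le\bar v+3\gamma\le w_L-\gamma .
\]
In phase $H$, always playing $\sigma^+$ earns at least $(1-\gamma)^2u(\sigma^+,a^+)\ge u(\pi_H)-2\gamma\ge w_H+\gamma$.
\end{proof}

\emph{Step 4: Keeping the Promises.}
For $j\in\{L,H\}$, let $x_j$ be the transfers that Lemma~\ref{l:transfers}(2) gives for $\pi_j$. Let $K'>0$ bound $|x_L|$ and $|x_H|$. Block phase $j$ lasts $T$ periods, where $T$ is chosen below, independently of $\delta$. In its period $t$, the mediator draws $(s_t,a_t)$ from $\pi_j$ and recommends these actions. After seeing $z_t$, it secretly draws a score $\zeta_t\in\{-K',K'\}$ with mean $x_j(s_t,a_t,z_t)$. At the end of the block, it owes player 1 the continuation payoff $W$ defined by
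\[
\delta^T(W-w_j)=(1-\delta)\sum_{t<T}\delta^t\big(w_j-u(\pi_j)+\zeta_t\big).
\]
If $u_t$ denotes her stage payoff, her total payoff is then
\[
w_j+(1-\delta)\sum_{t<T}\delta^t\big(u_t+\zeta_t-u(\pi_j)\big).
\]
Since $x_j$ enforces $\pi_j$ and has mean zero, obeying is optimal and gives $w_j$. Player 2 obeys because $\pi_j$ is obedient. Moreover, $\E[x_j\mid a,y]=0$ implies that the scores of an obedient player are fair coin tosses, independent of each other \emph{and of the record}.

It remains to deliver $W$. Let $X=W-w_H$ if $j=H$, and $X=w_L-W$ if $j=L$. The mediator runs the following secret lottery.
\begin{itemize}
\item If $X>0$, then with probability $X/|r_j-w_j|$ player 1 becomes the outsider in cover phase $j$.
\item If $X<0$, then with probability $|X|/\Delta$ she is put in \emph{reserve}, which will be worth $w^\circ$.
\item In all other cases, block phase $j$ restarts.
\end{itemize}
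These are probabilities for $\delta$ close to $1$, because $|X|\le\delta^{-T}T(1-\delta)(1+K')$ after any play. The lottery has expected value $W$.

Let $f$ and $f'$ be the probabilities that an obedient player becomes the outsider and that she is put in reserve. By \eqref{e:order}, $\E X\le-\gamma T(1-\delta)$. If $\delta^T\ge1/2$, the standard deviation of $X$ is at most $2K'\sqrt T(1-\delta)$. Hence
\[
f\le\frac{2K'\sqrt T}{\gamma}(1-\delta),\qquad f'\ge\frac{\gamma T}{\Delta}(1-\delta).
\]
Fix $T$ large enough that these bounds imply
\begin{equation}\label{e:T}
f/\ell\le f'\qquad\text{and}\qquad f+f/\ell\le\tfrac{\eps}{3}\,T(1-\delta).
\end{equation}
A player in reserve becomes a decoy in cover phase $j$ with probability $f/(\ell f')$. Otherwise she moves to block phase $L$ or $H$ with equal probability. Either way, her payoff is $w^\circ$. The mediator announces publicly only which phase comes next, and privately tells player 1 her role. Since $X$ is independent of the record, a cover phase always begins with odds $f:(f/\ell)=\ell$, as Lemma~\ref{l:cover} requires.

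\medskip
\emph{Step 5: Completing the Proof.}
Choose $\bar\mu$ so that $\bar\mu/((1-\bar\mu)\ell)\le\eps/3$. In period $0$, the rational type sends the mediator a message of confession. All later messages from player 1 are ignored. A player who does not confess becomes the outsider in the opening phase. A player who confesses becomes a decoy in that phase with probability $\mu/((1-\mu)\ell)$, and otherwise starts block phase $H$. The opening phase thus begins with odds $\ell$. Only rational types ever enter a block phase.

We have checked player 2's incentives in every phase. For player 1, promised payoffs are bounded. In each phase, given the subsequent promises, the prescribed play attains the current promise and no deviation exceeds it. By discounting, the promises are her true payoffs and she has no profitable deviation after confessing. Confessing yields at least $w^\circ$, and not confessing yields at most $w_L-\gamma$. So this is an equilibrium.

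Finally, the rational type enters the opening phase with probability at most $\eps/3$. Otherwise she plays $\pi_L$ or $\pi_H$ until a cover phase first begins. By \eqref{e:T}, the expected discounted weight of all periods from then on is at most
\[
\sum_{k\ge1}\delta^{kT}\,\tfrac{\eps}{3}\,T(1-\delta)\le\tfrac{\eps}{3}.
\]
As $\pi_L$ and $\pi_H$ are within $\eps/3$ of $\pi^*$, the outcome is within $\eps$ of $\pi^*$. None of the restrictions on $\delta$ or $\mu$ involved $\nu$.
\end{proof}

\section{Payoff Lower Bound and Characterization}\label{s:char}

We now show that no mediator can push player 1 below $v$. Let $\underline U(\delta)$ be the infimum of the rational type's communication equilibrium payoffs.

\begin{theorem}\label{t:lower}
Suppose that $\mu>0$ and that all commitment types take values in $\Sigma^*$.
\begin{enumerate}
\item Every communication equilibrium outcome is within $\mu$ of $\Pi$.
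\item For every stationary commitment type $\sigma$, $\ \liminf_{\delta\to1}\underline U(\delta)\ge V(\sigma)$.
\end{enumerate}
\end{theorem}

The proof is in the Appendix. Call $\nu$ \emph{rich} if all its types take values in $\Sigma^*$ and the supremum of $V$ over its stationary types equals $v$. Since $C$ has a closed graph, $V$ is lower semicontinuous. So the second requirement holds whenever the stationary types are dense in $\Sigma^*$.

Below, convergence of sets means that their Hausdorff distance $d$ from the limit satisfies $\lim_{\mu\to0}\limsup_{\delta\to1}d=0$.

\begin{theorem}\label{t:char}
Suppose that the game is regular and $\nu$ is rich. Then the set of the rational type's communication equilibrium payoffs converges to
\[
\big[\max\{v,u_{\min}\},\ u_{\max}\big].
\]
If this interval is not a single point, the set of communication equilibrium outcomes converges to $\{\pi\in\Pi:u(\pi)\ge v\}$.
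\end{theorem}

\begin{proof}
Let $\Pi(v)=\{\pi\in\Pi:u(\pi)\ge v\}$. We have $v\le u_{\max}$, because $V(\sigma)\le u(\sigma,a)$ whenever $\sigma\in\Sigma^*$ and $a\in B(\sigma)$. So $\Pi(v)$ is nonempty, and its image under $u$ is the stated interval. By Theorem~\ref{t:lower} and compactness, all equilibrium outcomes approach $\Pi(v)$. If the interval is a point, we are done, since equilibria exist. Otherwise $u$ is not constant on $\Pi=\Pi^\circ$, and $\bar v=v<u_{\max}$. By convexity, $\Pi(v)$ is then the closure of $\{\pi\in\Pi^\circ:u(\pi)>\bar v\}$. Apply Theorem~\ref{t:decoy} to each point of a finite $\eps$-net of that set.
\end{proof}

The bounds $u_{\min}$ and $u_{\max}$ come from static incentives alone, so the only contribution of reputation is $v$. When $S^*=S$, we have $v=v^{\FL}$ and obtain a converse to Fudenberg and Levine's theorem.

\begin{corollary}\label{c:FL}
Take any regular finite game, with any public monitoring structure, and any $\nu$ whose stationary types are dense in $\Delta(S)$. With an informed mediator, the set of equilibrium payoffs converges to $[\max\{v^{\FL},u_{\min}\},\,u_{\max}]$. The same is true with an uninformed mediator if the distributions $(p(\cdot|\sigma,a))_{a\in A^\circ}$ jointly determine $p(\cdot|\sigma,b)$ and $u(\sigma,b)$ for all $b\in A$.
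\end{corollary}

\begin{proof}
In both cases, $\sigma\sim s$ implies $u(\sigma,\cdot)=u(s,\cdot)$, so $S^*=S$. Regularity gives $A^\circ\neq\emptyset$. Hence Assumption~\ref{a:main} holds and $\nu$ is rich, so Theorem~\ref{t:char} applies.
\end{proof}

By Proposition~\ref{p:generic}, the first statement covers generic games. The second covers extensive-form games with observed terminal nodes in which player 1's decisions can all be reached by actions in $A^\circ$. Her strategy need not be identified by any one such action.

\section{Applications}\label{s:apps}

Throughout this section the mediator is uninformed.

\subsection{Deterrence}

\begin{proof}[Proof of Proposition \ref{p:deterrence}]
Let $f_c$ and $f_d$ be the probabilities of fighting after each signal. Fighting has probability $0.9f_c+0.1f_d$ under $C$ and $0.1f_c+0.9f_d$ under $D$. These two numbers determine $(f_c,f_d)$, and hence payoffs. Also, $C$ is a best response if and only if $f_d-f_c\ge5/8$. So $S^*=S$, $A^\circ=\{C,D\}$, and Assumption~\ref{a:main} holds.

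For any $\sigma$, the strategy that ignores the signal and fights as often as $\sigma$ does under $D$ confirms $D$. This remains true under small perturbations $g$, so $\bar v\le\max_\sigma u(\sigma,D)=0.28$. Always accommodating against $D$ is an obedient outcome with payoff $0.28$. Playing $(f_c,f_d)=(0,5/8)$ against $C$ is one with payoff $0.9075$. Apply Theorem~\ref{t:decoy} to mixtures of the two that put positive weight on the second.
\end{proof}

The same argument applies at all parameter values of Luo and Wolitzky's deterrence game. In particular, it does not matter whether payoffs are supermodular or submodular, although this distinction is decisive without a mediator.

\subsection{Supermodular Games}

In a \emph{state game}, player 1 privately sees a state $\theta$ with an exogenous full-support distribution and chooses a move. So $S$ is the set of maps from states to moves. For each $a$, the public signal depends only on the move and statistically identifies its distribution. Thus $\sigma\sim\sigma'$ exactly when the two induce the same marginal over moves.

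Say that payoffs are \emph{separable} if, for each $s\in S$, whether $s$ maximizes $u(\cdot,\beta)$ among strategies with the same marginal does not depend on $\beta\in\Delta(A)$. This follows from Luo and Wolitzky's cyclical separability, since a finite transport plan is optimal exactly when its support is cyclically monotone. Let $\sigma^{\ind}$ be the strategy that has the same marginal as $\sigma$ and ignores the state.

\begin{proposition}\label{p:state}
Consider a state game with separable payoffs and $A^\circ\ne\emptyset$. Then Assumption~\ref{a:main} holds, and
\[
\bar v\le v^{\ind}:=\max\big\{u(\sigma,a):\sigma\in\Delta(S),\ a\in B(\sigma^{\ind})\big\}.
\]
If states and moves are totally ordered and player 1's payoff is strictly supermodular in them for every $a$, then payoffs are separable and $S^*$ is the set of nondecreasing maps. The strategies in $\Sigma^*$ are then exactly those whose distribution of moves increases with the state in the sense of first-order stochastic dominance.
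\end{proposition}

So, in these games, reputation never guarantees more than the value of committing to a marginal against an opponent who thinks that moves are unrelated to the state.

\begin{proof}[Proof of Proposition \ref{p:trust}]
Let $e_G$ and $e_B$ be the probabilities of high effort in the two states, and let $\phi=(e_G+e_B)/2$. By Proposition~\ref{p:state}, $\Sigma^*$ corresponds to $e_G\ge e_B$. Trust is a best response if and only if $e_G\ge2/3$, and it gives the seller $2-e_G/2-e_B$.

Distrust is credibly confirmed exactly when $\phi\le2/3$, and then $V\le0$. For $\phi>2/3$, the best strategy has $e_G=1$ and $e_B=2\phi-1$. Letting $\phi\downarrow2/3$ gives $v=7/6$ and shows that the types are rich. (Without the restriction $e_G\ge e_B$, the cutoff is $\phi=5/6$, which gives $v^{\FL}=5/6$.) The cutoff is continuous in $g$ and both of the buyer's actions lie in $A^\circ$, so the game is regular. Finally, $u_{\min}\le0$, and $u_{\max}=5/3$ is attained at $(e_G,e_B)=(2/3,0)$. Theorem~\ref{t:char} completes the proof.
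\end{proof}

\subsection{Persuasion}

Let player 1's move be a public message, and let $a$ map messages to responses. Suppose that her payoff is a function of the response, minus a lying cost that is either zero or strictly submodular in the state and the message. Payoffs are then separable. Luo and Wolitzky show that, with a small cost of the second kind, reputation secures the commitment payoff from any monotone mechanism played by a distinguishable commitment type.

Suppose that the receiver has a unique optimal response under the prior. Then the constant map to that response lies in $A^\circ$, and every $a\in B(\sigma^{\ind})$ gives that response to every message that is sent. So $v^{\ind}$ is the sender's \emph{babbling payoff}, her best payoff when messages are ignored. Theorem~\ref{t:decoy}, Proposition~\ref{p:state}, and the convexity of $\Pi^\circ$ give the following.

\begin{corollary}
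Suppose that some outcome in $\Pi^\circ$ gives the sender more than her babbling payoff. For every $\eps>0$, if $\mu$ is small enough and $\delta$ is close enough to $1$, then for every $\nu$ some communication equilibrium gives her a payoff within $\eps$ of the babbling payoff.
\end{corollary}

\section{Discussion}\label{s:discussion}

With private communication, reputation restricts a patient player's payoff through a single static bound. The bound is Fudenberg and Levine's, refined by the exclusion of undetectably dominated \emph{pure} actions. Luo and Wolitzky's theorem also excludes undetectably dominated \emph{mixtures}. That further step is valid for the Nash equilibria they study, and our results do not contradict it. They show that it depends on the long-run player having no private information about how she will be rewarded.

We close with the limits of the analysis. First, the construction needs one message, in period $0$, that no commitment type sends. Beyond this, the silence of commitment types plays no role. We do not know whether the characterization holds for a pure correlation device, which receives no messages. Second, with an uninformed mediator, we rely on Assumption~\ref{a:main}. Without separability, whether an action can be enforced depends on the opponent's play, and we do not have an exact bound. Third, Theorem~\ref{t:lower} assumes that short-run actions are recorded and that commitment types avoid undetectably dominated actions. Theorem~\ref{t:decoy} needs neither assumption. Finally, we consider one strategic short-run player per period. This covers Luo and Wolitzky's applications, but not their general model, which allows two.

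\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Proposition \ref{p:generic}}

The set $S^*$ does not depend on $g$. The function $g\mapsto v(g)$ is semialgebraic by the Tarski--Seidenberg theorem. It is therefore continuous outside a closed semialgebraic set of dimension less than $|A|$ (Bochnak, Coste, and Roy, 1998, Chapter 2). At a point of continuity, the perturbed game satisfies $\bar v=v$.

The condition $\Pi^\circ=\Pi$ is trivial if $|A|=1$. Otherwise, for each $a$, define
\[
m_a(g)=\max_{\sigma\in\Sigma^*}\min_{b\ne a}\big[u_2(\sigma,a)+g(a)-u_2(\sigma,b)-g(b)\big].
\]
This function is continuous and increases one for one with $g(a)$, so its zero set is closed and null. If $m_a(g)\ne0$ for all $a$, then every best response to an element of $\Sigma^*$ lies in $A^\circ$. Hence $\Pi^\circ=\Pi$. \qed

\subsection{Proof of Lemma \ref{l:transfers}}

(1) Fix $s\in S^*$ and $b\in A$. By Assumption~\ref{a:main}, $s$ maximizes $u(\sigma,b)$ over those $\sigma\in\Delta(S)$ with $q(\cdot|\sigma,a)=q(\cdot|s,a)$ for all $a\in A^\circ$. By linear programming duality, there are multipliers $\xi_{s,b}(a,z)$ such that $s'=s$ maximizes
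\begin{equation}\label{e:dual}
u(s',b)+\sum_{a\in A^\circ}\sum_z\xi_{s,b}(a,z)\,q(z|s',a)
\end{equation}
over $S$. Let $K>0$ bound all the multipliers in absolute value. Set
\[
x(s,a,z)=\frac{\sum_b\pi(s,b)\,\xi_{s,b}(a,z)}{\pi(s,a)}\quad\text{for }a\in A^\circ,
\]
and $x=0$ otherwise. The objective in the definition of enforcement is the sum over $b$ of \eqref{e:dual}, weighted by $\pi(s,b)$. So $x$ enforces $\pi$. Continuity and the bound are immediate.

(2) Start with the transfers from (1), and fix $a\in A^\circ$. Let $m$ be the distribution of $y$ given $a$ under $\pi$. By \eqref{e:replace}, each $p(\cdot|s',a)$ with $s'\in S$ is a mixture of the distributions $p(\cdot|s,a)$ with $s\in S^*$. In particular, its support lies in that of $m$. In $L^2(m)$, let $\mathcal L$ be the span of the functions $p(\cdot|s,a)/m$ for $s\in S^*$. Since $\pi(s|a)>0$ for these $s$, we can write
\[
\E_\pi[x\mid a,y]=\sum_{s\in S^*}k(s,a)\,\frac{\pi(s|a)\,p(y|s,a)}{m(y)}+n(a,y)
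\]
for some coefficients $k(s,a)$ and some $n(a,\cdot)$ orthogonal to $\mathcal L$. Set $n(a,\cdot)=0$ off the support of $m$. By Bayes' rule, the sum equals $\E_\pi[k(s,a)\mid a,y]$. So $x-k-n$ has conditional mean zero.

The term $k$ depends only on the recommendations. By orthogonality, $n(a,\cdot)$ has mean zero under every $s'\in S$. Neither term affects incentives, so $x-k-n$ enforces $\pi$. \qed

\subsection{Proof of Lemma \ref{l:decoy}}

Let $m^\circ$ be the least value of $\pi^\circ$ on $S^*\times A^\circ$, and set $\lambda=8K/(m^\circ\Delta)$. Let $\pi'=(1-\eta)\pi+\eta\pi^\circ$, and let $x$ be the transfers that Lemma~\ref{l:transfers}(1) gives for $\pi'$. Then
\[
|x|\le\frac{K}{\eta m^\circ}\qquad\text{and}\qquad\E_{\pi'}|x|\le K_1:=|S|\,|A|\,K .
\]
The transfers $\hat x=x+w^\circ-\E_{\pi'}[u+x]$ also enforce $\pi'$, and $|\hat x-x|\le1+K_1$. After $(s,a,z)$, where $s$ is the recommendation, the mediator lets player 1 exit with probability
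\[
e(s,a,z)=\frac{(1-\delta)\,|\hat x(s,a,z)|}{\delta\Delta}.
\]
She exits to block phase $H$ if $\hat x>0$ and to block phase $L$ if $\hat x<0$. For $\delta\ge1/2$,
\[
e\le\frac14+\frac{2(1-\delta)(1+K_1)}{\Delta},\qquad \E_{\pi'}[e]\le\frac{2(1-\delta)(1+2K_1)}{\Delta}.
\]
In particular, $e\le1/2$ for all $\delta$ close to $1$, uniformly in $\pi$.

Her expected continuation payoff after $(s,a,z)$ is $w^\circ+(1-\delta)\hat x/\delta$. So obeying is optimal, and it gives $(1-\delta)\E_{\pi'}[u+\hat x]+\delta w^\circ=w^\circ$. This proves (1).

For (2), continuity of $d_\pi$ follows from continuity of $x$. Since $\pi'\ge(1-\eta)\pi$, whenever $P_\pi(a,y)>0$ we have
\[
d_\pi(a,y)\ge(1-\eta)\,P_\pi(a,y)\,\big(1-\E_\pi[e\mid a,y]\big)>0 .
\]
Using $-\log(1-r)\le2r$ for $r\in[0,1/2]$ and $\pi\le2\pi'$, we obtain
\[
\sum_{a,y}P_\pi\log^+\frac{P_\pi}{d_\pi}\le2\eta+2\,\E_\pi[e]\le2\eta+4\,\E_{\pi'}[e]\le M(1-\delta),
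\]
where $M=2\lambda+8(1+2K_1)/\Delta$. \qed

\subsection{Proof of Theorem \ref{t:lower}}

Fix a communication equilibrium. We first show that the rational type plays only actions in $S^*$ on path. Suppose that she plays some $s\notin S^*$ with positive probability at a private history that is reached with positive probability. She can instead play a $\sigma\sim s$ that dominates it, and then continue as though she had played $s$. This leaves the distribution of everyone else's observations, and of all future play, unchanged. It strictly raises her current payoff, a contradiction.

Let $P$ be the equilibrium law of play, averaged over all types. For a record $h$ of length $t$ with $P(h)>0$, let $\pi_h$ be the conditional law of $(s_t,a_t)$. It is supported on $S^*\times A$. Player 2 knows $h$ and best responds to his information, so averaging over his other information shows that $\pi_h$ is obedient. Thus $\pi_h\in\Pi$.

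(1) The discounted average of the $\pi_h$ under $P$ lies in $\Pi$. It equals $(1-\mu)\pi+\mu\pi^c$, where $\pi$ is the equilibrium outcome and $\pi^c$ is the analogous distribution for commitment types. So $\pi$ is within $\mu$ of $\Pi$.

(2) Fix $\eps>0$. There is $\eta>0$ such that, for all $\pi\in\Pi$ and $\beta\in\Delta(A)$,
\begin{equation}\label{e:close}
\|P_\pi-P_{\sigma\otimes\beta}\|_1\le\eta\quad\Longrightarrow\quad u(\sigma,\beta)\ge V(\sigma)-\eps .
\end{equation}
Otherwise, by compactness, there would be $\pi\in\Pi$ and $\beta$ with $P_\pi=P_{\sigma\otimes\beta}$ and $u(\sigma,\beta)\le V(\sigma)-\eps$. But then $\pi(\cdot|a)$ credibly confirms each $a$ in the support of $\beta$, so $u(\sigma,\beta)\ge V(\sigma)$.

Let $Q$ be the law of play conditional on type $\sigma$, and let $\beta_h$ be the law of $a_t$ given $h$ under $Q$. The next entry in the record has law $P_{\sigma\otimes\beta_h}$ under $Q$, and law $P_{\pi_h}$ under $P$. Since $P\ge\mu\nu(\sigma)Q$, the chain rule for relative entropy and Pinsker's inequality give, as in Gossner (2011),
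\[
\sum_{t\ge0}\E^Q\big\|P_{\pi_{h_t}}-P_{\sigma\otimes\beta_{h_t}}\big\|_1^2\le2\log\frac{1}{\mu\nu(\sigma)} .
\]
So the hypothesis of \eqref{e:close} fails in at most $2\eta^{-2}\log(1/(\mu\nu(\sigma)))$ periods in expectation. The rational type can induce $Q$ by staying silent and always playing $\sigma$. With $u$ normalized to lie in $[0,1]$, this yields
\[
\underline U(\delta)\ge V(\sigma)-\eps-\frac{2(1-\delta)}{\eta^2}\log\frac{1}{\mu\nu(\sigma)} .
\]
Let $\delta\to1$ and then $\eps\to0$. \qed

\subsection{Proof of Proposition \ref{p:state}}

Assumption~\ref{a:main}(2) holds because every $a$ identifies the marginal over moves. For Assumption~\ref{a:main}(1), suppose that some $\sigma\sim s$ does strictly better than $s$ against some action. By separability, $s$ is then suboptimal in its equivalence class against every $\beta\in\Delta(A)$. That is,
\[
\min_{\beta}\ \max_{\sigma\sim s}\ \big[u(\sigma,\beta)-u(s,\beta)\big]>0 .
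\]
By the minimax theorem, a single $\sigma\sim s$ does strictly better against every action. So $s\notin S^*$.

A constant map is the only strategy with its marginal, so it lies in $S^*$. Hence $\sigma^{\ind}\in\Sigma^*$ for every $\sigma$. Take $g_n\to0$ and $\sigma_n\in\Sigma^*$ with $V_{g_n}(\sigma_n)\to\bar v$, and let $a_n$ maximize $u_2(\sigma_n^{\ind},\cdot)+g_n$. Then $a_n\in C_{g_n}(\sigma_n)$, so $V_{g_n}(\sigma_n)\le u(\sigma_n,a_n)$. Along a subsequence, $a_n=a$ and $\sigma_n\to\sigma$, with $a\in B(\sigma^{\ind})$. Hence $\bar v\le u(\sigma,a)\le v^{\ind}$.

Under strict supermodularity, the comonotone coupling of states and moves is the unique optimal one with given marginals, against every $\beta$. So payoffs are separable, and $S^*$ consists of the nondecreasing maps. A mixture of such maps is stochastically increasing. Conversely, given a stochastically increasing strategy, draw one uniform random number and play, in each state, the corresponding quantile of that state's distribution of moves. This represents the strategy as a mixture of nondecreasing maps. \qed

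\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Bergemann, D., and S. Morris (2016). ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games.'' \emph{Theoretical Economics} 11, 487--522.
\item Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\item Deb, J., and Y. Ishii (2025). ``Reputation Building under Uncertain Monitoring.'' \emph{Theoretical Economics} 20, 169--208.
\item Forges, F. (1986). ``An Approach to Communication Equilibria.'' \emph{Econometrica} 54, 1375--1385.
\item Foster, D., and S. Hart (2021). ``Forecast Hedging and Calibration.'' \emph{Journal of Political Economy} 129, 3447--3490.
\item Foster, D., and R. Vohra (1998). ``Asymptotic Calibration.'' \emph{Biometrika} 85, 379--390.
\item Fudenberg, D., D. Kreps, and E. Maskin (1990). ``Repeated Games with Long-Run and Short-Run Players.'' \emph{Review of Economic Studies} 57, 555--573.
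\item Fudenberg, D., and D. Levine (1989). ``Reputation and Equilibrium Selection in Games with a Patient Player.'' \emph{Econometrica} 57, 759--778.
\item Fudenberg, D., and D. Levine (1992). ``Maintaining a Reputation when Strategies are Imperfectly Observed.'' \emph{Review of Economic Studies} 59, 561--579.
\item Fudenberg, D., and D. Levine (1994). ``Efficiency and Observability with Long-Run and Short-Run Players.'' \emph{Journal of Economic Theory} 62, 103--135.
\item Gossner, O. (2011). ``Simple Bounds on the Value of a Reputation.'' \emph{Econometrica} 79, 1627--1641.
\item Haghtalab, N., C. Podimata, and K. Yang (2023). ``Calibrated Stackelberg Games: Learning Optimal Commitments Against Calibrated Agents.'' arXiv:2306.02704.
\item Jain, A. (2026). ``Dynamic Cheap Talk without Feedback.'' arXiv:2604.26443.
\item Li, Y., and H. Pei (2021). ``Equilibrium Behaviors in Repeated Games.'' \emph{Journal of Economic Theory} 193. arXiv:2007.14002.
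\item Lin, X., and C. Liu (2024). ``Credible Persuasion.'' \emph{Journal of Political Economy} 132(7).
\item Luo, D., and A. Wolitzky (2025). ``Marginal Reputation.'' \emph{Econometrica} 93, 2007--2042. arXiv:2411.15317.
\item Myerson, R. (1986). ``Multistage Games with Communication.'' \emph{Econometrica} 54, 323--358.
\item Radner, R. (1985). ``Repeated Principal-Agent Games with Discounting.'' \emph{Econometrica} 53, 1173--1198.
\item Rahman, D. (2012). ``But Who Will Monitor the Monitor?'' \emph{American Economic Review} 102, 2767--2797.
\item Rahman, D. (2014). ``The Power of Communication.'' \emph{American Economic Review} 104, 3737--3751.
\item Rahman, D., and I. Obara (2010). ``Mediated Partnerships.'' \emph{Econometrica} 78, 285--308.
\item Sugaya, T., and A. Wolitzky (2017). ``Bounding Equilibrium Payoffs in Repeated Games with Private Monitoring.'' \emph{Theoretical Economics} 12, 691--729.
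\item Vong, A. (2025). ``Dynamic Mediation and Moral Hazard: From Private to Public Communication.'' Working paper.
\end{list}

\end{document}
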